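\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sub}{\subseteq}
\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\K}{\mathcal K}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\keru}{\operatorname{ker}^\wedge}
\newcommand{\kerl}{\operatorname{ker}_\vee}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Idempotents in diagram semigroups and algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

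\begin{abstract}
We give a short proof of the characterisation of the idempotents of the partition monoid on an arbitrary set, due to Dolinka, East, Evangelou, FitzGerald, Ham, Hyde and Loughlin. The proof writes down the square of a general partition and obtains both implications at once, with no auxiliary lemmas. We then derive generating functions for the idempotents of the finite partition, Brauer and partial Brauer monoids, and for the idempotent basis elements of the corresponding algebras.
\end{abstract}

\section{Introduction}\label{sect:intro}

Algebras spanned by diagrams entered representation theory through Schur--Weyl duality. Brauer \cite{Brauer} introduced his algebras in order to study tensor powers for the orthogonal groups. The larger partition algebras of Martin \cite{Martin} and Jones \cite{Jones}, which arose from the Potts model, play the same part for the symmetric groups. In each case, multiplying two diagrams produces a third, up to a scalar. Discarding the scalar leaves a monoid, and Wilcox \cite{Wilcox} showed how the cellular structure of the algebra can be recovered from this monoid. The idempotents are an essential part of that connection.

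Idempotents of Brauer-type monoids were studied by Mazorchuk \cite{Maz} and Larsson \cite{Larsson}. The general case was settled by Dolinka, East, Evangelou, FitzGerald, Ham, Hyde and Loughlin \cite{D}. Their main structural result, \cite[Theorem~5]{D}, says that a partition is idempotent precisely when it splits over its kernel-classes into pieces of rank at most $1$. This is the basis of their enumeration, and it has since been applied to identities of diagram monoids \cite{AV} and to free idempotent generated semigroups \cite{EGMR}. Both of those articles quote the theorem, and we know of no proof for the partition monoid other than the original one.

That proof has four stages. An induction on the length of a path determines which middle vertices of a product graph are connected \cite[Lemma~2]{D}. A second path argument deals with the transversals of a product \cite[Lemma~3]{D}. Irreducible partitions are then treated, with separate arguments for rank $0$, rank $1$ and higher rank \cite[Lemma~4]{D}. Finally, each implication of the theorem is reduced to the irreducible case by a direct product decomposition.

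Our purpose is to replace these four stages by one observation. In the graph that computes $\al^2$, each half of a transversal of $\al$ is attached to exactly one component of the middle row, and to nothing else. All the components of the graph can therefore be listed, whether or not $\al$ is idempotent, and the theorem is read off from the list. Examining the middle row through the join of two equivalences is not a new idea. It appears in \cite[Lemma~2]{D}, and it is standard in work on the cellularity of partition algebras \cite{Xi,Wilcox}; the interface graphs of \cite{Dplanar} are a planar relative. What we contribute is the direct argument, which needs neither an analysis of paths nor a reduction to irreducible partitions.

Section~\ref{sect:prelim} contains only definitions. The characterisation is Theorem~\ref{char}, and its whole proof is in Section~\ref{sect:char}. The remaining sections are applications. Section~\ref{sect:enum} counts the idempotents; for the partition monoid, an expression in Bell numbers (Proposition~\ref{cPn}) takes the place of the three-parameter recurrence of \cite[Proposition~15]{D}. Section~\ref{sect:algebras} treats the algebras, and Section~\ref{sect:values} gives a numerical check.

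\section{Preliminaries}\label{sect:prelim}

We mostly follow the notation of \cite{D}. Fix a set $X$, finite or infinite, and two further disjoint copies $X'$ and $X''$ of it. The copies of a subset $A\sub X$ are written $A'$ and $A''$. The elements of the \emph{partition monoid} $\P_X$ are the set partitions of $X\cup X'$. We view $\al\in\P_X$ as the graph on $X\cup X'$ in which every block is a clique and there are no other edges.

For $\al,\be\in\P_X$, the \emph{product graph} $\Ga(\al,\be)$ has two \emph{outer rows} of vertices, $X$ and $X'$, and a \emph{middle row} $X''$. Its edges are those of $\al$, with each $x'$ renamed $x''$, and those of $\be$, with each $x$ renamed $x''$. The blocks of $\al\be$ are the non-empty intersections of $X\cup X'$ with the components of $\Ga(\al,\be)$. (It is customary to allow any connected graph on each block. This gives the same product, since an edge of the clique can be replaced by a path.)

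A block is a \emph{transversal} if it meets both $X$ and $X'$, and a \emph{non-transversal} otherwise. The number of transversals is $\rank(\al)$. Two equivalences on $X$ are associated with $\al$:
\begin{align*}
\keru(\al)&=\{(x,y): \text{$x$ and $y$ share a block of $\al$}\},\\
\kerl(\al)&=\{(x,y): \text{$x'$ and $y'$ share a block of $\al$}\}.
\end{align*}
The \emph{kernel-classes} of $\al$ are the classes of their join $\keru(\al)\vee\kerl(\al)$, which is the transitive closure of their union. If there is just one kernel-class, then $\al$ is \emph{irreducible}.

Given a set partition $\{X_i:i\in I\}$ of $X$, we write $\al\in\bigoplus_{i\in I}\P_{X_i}$ to mean that every block of $\al$ lies in one of the sets $X_i\cup X_i'$. The blocks lying in $X_i\cup X_i'$ then form the \emph{restriction} $\al|_{X_i}\in\P_{X_i}$.

\section{Characterisation of idempotents}\label{sect:char}

\begin{thm}[{\cite[Theorem~5]{D}}]\label{char}
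Let $X$ be any set, and let $\al\in\P_X$ have kernel-classes $X_i$ $(i\in I)$. Then $\al^2=\al$ if and only if
\begin{enumerate}
\item[\emph{(i)}] $\al\in\bigoplus_{i\in I}\P_{X_i}$, and
\item[\emph{(ii)}] $\rank(\al|_{X_i})\leq1$ for every $i\in I$.
\end{enumerate}
\end{thm}

\pf Let the transversals of $\al$ be $A_t\cup B_t'$ $(t\in T)$. Every class of $\keru(\al)$ or of $\kerl(\al)$ lies in a single kernel-class. So each non-transversal lies in some $X_i\cup X_i'$, and there are maps $u,\ell:T\to I$ defined by
\[
A_t\sub X_{u(t)} \qquad\text{and}\qquad B_t\sub X_{\ell(t)}.
\]
Thus (i) says that $u=\ell$, and (ii) then says that this map is injective.

In $\Ga(\al,\al)$, distinct vertices $x''$ and $y''$ are adjacent exactly when $(x,y)\in\keru(\al)\cup\kerl(\al)$. So the middle row, taken on its own, has components $X_i''$ $(i\in I)$. The outer rows are divided into the following cliques:
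\begin{itemize}
\item the non-transversals of $\al$, which have no outside neighbours;
\item the sets $A_t$, whose outside neighbours form the set $B_t''\sub X_{\ell(t)}''$;
\item the sets $B_t'$, whose outside neighbours form the set $A_t''\sub X_{u(t)}''$.
\end{itemize}
Each $A_t$ and each $B_t'$ is therefore attached to one $X_i''$ and to nothing else. Hence the components of $\Ga(\al,\al)$ are the non-transversals of $\al$ and the sets
\begin{equation}\label{W}
W_i=X_i''\cup\bigcup_{\ell(t)=i}A_t\cup\bigcup_{u(t)=i}B_t' \qquad (i\in I).
\end{equation}
It follows that $\al^2=\al$ if and only if the two halves $A_t$ and $B_t'$ of each transversal lie in the same $W_i$, and different transversals lie in different $W_i$. By \eqref{W}, this says that $u=\ell$ and that this map is injective. \epf

\begin{rem}
Formula \eqref{W} also shows what happens when either condition fails. For the transposition $\{\{1,2'\},\{2,1'\}\}$, the maps $u$ and $\ell$ are injective but unequal, and squaring exchanges the lower halves of the transversals. For $\{\{1,2,1'\},\{3,2',3'\}\}$, they are equal but not injective, and squaring merges the transversals.
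\end{rem}

\section{Enumeration of idempotents}\label{sect:enum}

From now on $X=\bn=\{1,\ldots,n\}$, and we write $\P_n$ for $\P_X$. The \emph{partial Brauer monoid} $\PB_n$ and the \emph{Brauer monoid} $\B_n$ consist of the partitions whose blocks have size at most $2$ and exactly $2$, respectively. Let $\K_n$ stand for any one of these three families. We write $E(\K_n)$ for its set of idempotents, $e(\K_n)$ for their number, and $e_r(\K_n)$ for the number of them having rank $r$. For $r\in\{0,1\}$ and $n\geq1$, let $c_r(\K_n)$ count the irreducible elements of $\K_n$ of rank $r$, and put
\[
C_r(z)=\sum_{n\geq1}c_r(\K_n)\frac{z^n}{n!}.
\]
All series are formal. We use the exponential formula \cite[Section~5.1]{Stanley}: if $h_n$ is the sum, over all set partitions $\{Y_1,\ldots,Y_k\}$ of $\bn$, of $f_{|Y_1|}\cdots f_{|Y_k|}$, with $h_0=1$, then
\[
\sum_{n\geq0}h_n\frac{z^n}{n!}=\exp\Big(\sum_{n\geq1}f_n\frac{z^n}{n!}\Big).
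\]
For an idempotent $\al$, let $m(\al)$ be the number of kernel-classes on which its restriction has rank~$0$.

\begin{thm}\label{egf}
For each of the families $\P_n$, $\B_n$ and $\PB_n$,
\[
\sum_{n\geq0}\frac{z^n}{n!}\sum_{\al\in E(\K_n)}v^{\rank(\al)}w^{m(\al)}=\exp\big(wC_0(z)+vC_1(z)\big).
\]
\end{thm}

\pf By Theorem~\ref{char}, an idempotent of $\P_n$ amounts to a set partition of $\bn$ (its kernel-classes) together with an irreducible partition of rank $0$ or $1$ on each part. Membership of $\K_n$ depends only on the sizes of blocks, so it can be tested on each part separately. Now apply the exponential formula with $f_n=wc_0(\K_n)+vc_1(\K_n)$. \epf

Expanding the exponential at $v=w=1$ gives the formula of \cite[Theorem~7]{D},
\[
e(\K_n)=n!\sum_{\mu_1+2\mu_2+\cdots+n\mu_n=n}\ \prod_{i=1}^n\frac{(c_0(\K_i)+c_1(\K_i))^{\mu_i}}{\mu_i!\,(i!)^{\mu_i}},
\]
where the $\mu_i$ are non-negative integers. Setting $w=1$ and differentiating with respect to $z$ gives the recurrence of \cite[Theorem~10]{D},
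\[
e_r(\K_n)=\sum_{j=1}^n\binom{n-1}{j-1}\Big(c_0(\K_j)e_r(\K_{n-j})+c_1(\K_j)e_{r-1}(\K_{n-j})\Big)\qquad(n\geq1),
\]
and summing this over $r$ gives a recurrence for $e(\K_n)$. It remains to find $C_0$ and $C_1$.

\subsection{The partition monoid}

Let $B(n)$ be the number of equivalences on $\bn$ (the Bell number), and set
\[
P(z)=\sum_{n\geq0}B(n)^2\frac{z^n}{n!}\qquad\text{and}\qquad Q(z)=\sum_{n\geq0}B(n)B(n+1)\frac{z^n}{n!}.
\]
The formula for $C_0$ below is known; see Sequence A060639 in \cite{OEIS}.

\begin{prop}\label{cPn}
For the partition monoids, $C_0=\log P$ and $C_1=(PP'-Q^2)/P^2$, where $P'=dP/dz$. In particular,
\[
\sum_{n\geq0}e(\P_n)\frac{z^n}{n!}=P\exp\Big(\frac{PP'-Q^2}{P^2}\Big).
\]
\end{prop}

\pf Write $|\ve|$ for the number of classes of an equivalence $\ve$, and let
\[
F(p,q)=\sum_{n\geq0}\frac{z^n}{n!}\sum_{\ve,\eta}p^{|\ve|}q^{|\eta|},
\]
where $\ve$ and $\eta$ range over all equivalences on $\bn$. Split each pair $(\ve,\eta)$ over the classes of $\ve\vee\eta$. The exponential formula shows that $\log F$ is the same sum restricted to the pairs for which $\ve\vee\eta$ has one class. An irreducible partition of rank $0$ amounts to such a pair. For rank $1$, we must also choose one class of $\ve$ and one of $\eta$ to form the transversal. Hence, evaluating at $p=q=1$,
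\[
C_0=\log F\qquad\text{and}\qquad C_1=\partial_p\partial_q\log F=\frac{FF_{pq}-F_pF_q}{F^2}.
\]
An equivalence $\ve$ on $\bn$ extends to $\{1,\ldots,n+1\}$ in $|\ve|+1$ ways, so $\sum_\ve|\ve|=B(n+1)-B(n)$. Thus $F=P$, $F_p=F_q=Q-P$ and $F_{pq}=P'-2Q+P$ at $p=q=1$. Substituting gives the stated formulae. \epf

\subsection{The Brauer and partial Brauer monoids}

The next result restates \cite[Propositions~17 and~22]{D}, and the argument is essentially the one given there.

\begin{prop}\label{cBn}
For the Brauer monoids, $C_0=-\frac12\log(1-z^2)$ and $C_1=z/(1-z^2)$. For the partial Brauer monoids, $C_1$ is the same and $C_0$ is increased by $z/(1-z)$.
\end{prop}

\pf Given $\al\in\PB_n$, draw on $\bn$ a red edge for each block $\{x,y\}$ of size $2$, and a blue edge for each block $\{x',y'\}$ of size $2$. No vertex has two edges of one colour. So $\al$ is irreducible exactly when this graph is a single alternating cycle or path. A transversal $\{a,b'\}$ requires that $a$ have no red edge and that $b$ have no blue edge.

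For even $n$, there are $(n-1)!$ alternating cycles, each giving one element of $\B_n$ of rank $0$. There are also $2\cdot n!/2$ alternating paths. In each of these, one colour is present at every vertex, so the path gives one element of $\PB_n\setminus\B_n$ of rank $0$.

For odd $n$, there are no alternating cycles, and there are $n!$ alternating paths. Each path has a unique $a$ and a unique $b$ as above. Joining $a$ to $b'$ gives an element of $\B_n$ of rank $1$, and leaving them as singletons gives an element of $\PB_n\setminus\B_n$ of rank $0$. Multiplying these counts by $z^n/n!$ and summing completes the proof. \epf

\section{Idempotents in diagram algebras}\label{sect:algebras}

Let $\xi$ be an element of a field. The algebra $\K_n^\xi$ over this field has basis $\K_n$ and product $\al\circ\be=\xi^{m(\al,\be)}\al\be$. Here $m(\al,\be)$ counts the components of $\Ga(\al,\be)$ that lie in the middle row, and $\xi^0=1$. Since \eqref{W} displays these components when $\be=\al$, it also yields the criterion of \cite[Theorem~33]{D}.

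\begin{cor}\label{twisted}
Let $\al\in\K_n$ have $k$ kernel-classes. Then $\al\circ\al=\al$ if and only if $\al^2=\al$ and $\xi^{k-\rank(\al)}=1$.
\end{cor}

\pf As $\K_n$ is a basis, $\al\circ\al=\al$ means that $\al^2=\al$ and $\xi^{m(\al,\al)}=1$. If $\al^2=\al$, then $u=\ell$ is injective, and $W_i$ lies in the middle row exactly when $i\notin u(T)$. So $m(\al,\al)=m(\al)=k-\rank(\al)$. \epf

The idempotent basis elements are therefore counted by the terms $w^j$ in Theorem~\ref{egf} for which $\xi^j=1$. When $\xi$ is not a root of unity, only $j=0$ contributes, and their exponential generating function is $\exp C_1(z)$.

\section{Calculated values}\label{sect:values}

Table~\ref{tab} was obtained from Theorem~\ref{egf} and Proposition~\ref{cPn}. Its last three rows agree with \cite[Table~3]{D}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||rrrrr|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5\\
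\hline\hline
$n!\,[z^n]\,P'/P$ & 3 & 15 & 119 & 1343 & 19905\\
$n!\,[z^n]\,Q^2/P^2$ & 2 & 10 & 76 & 814 & 11454\\
\hline
$c_0(\P_n)$ & 1 & 3 & 15 & 119 & 1343\\
$c_1(\P_n)$ & 1 & 5 & 43 & 529 & 8451\\
$e(\P_n)$ & 2 & 12 & 114 & 1512 & 25826\\
\hline
\end{tabular}
\caption{Values for $\P_n$. The row $c_1(\P_n)$ is the difference of the first two rows.}
\label{tab}
\end{table}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AV} K.~Auinger and M.~Volkov. Combinatorial skeletons of 2-cobordism and annular categories with applications to equational logic. arXiv:2002.01016.

\bibitem{Brauer} R.~Brauer. On algebras which are connected with the semisimple continuous groups. \emph{Ann. of Math.}, 38:857--872, 1937.

\bibitem{D} I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde and N.~Loughlin. Enumeration of idempotents in diagram semigroups and algebras. \emph{J. Combin. Theory Ser. A}, 131:119--152, 2015. Results are numbered as in arXiv:1408.2021.

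\bibitem{Dplanar} I.~Dolinka, J.~East, A.~Evangelou, D.~FitzGerald, N.~Ham, J.~Hyde, N.~Loughlin and J.~D.~Mitchell. Enumeration of idempotents in planar diagram monoids. arXiv:1507.04838.

\bibitem{EGMR} J.~East, R.~D.~Gray, P.~A.~Azeef Muhammed and N.~Ru\v{s}kuc. Maximal subgroups of free projection- and idempotent-generated semigroups with applications to partition monoids. arXiv:2507.06600.

\bibitem{Jones} V.~F.~R.~Jones. The Potts model and the symmetric group. In \emph{Subfactors (Kyuzeso, 1993)}, pages 259--267. World Scientific, 1994.

\bibitem{Larsson} Larsson. \emph{Combinatorics on Brauer-type semigroups}. As cited in \cite{D}.

\bibitem{Martin} P.~Martin. Temperley--Lieb algebras for nonplanar statistical mechanics---the partition algebra construction. \emph{J. Knot Theory Ramifications}, 3:51--82, 1994.

\bibitem{Maz} V.~Mazorchuk. On the structure of Brauer semigroup and its partial analogue. \emph{Problems in Algebra}, 13:29--45, 1998.

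\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}. \texttt{https://oeis.org}.

\bibitem{Stanley} R.~P.~Stanley. \emph{Enumerative Combinatorics}, Volume~2. Cambridge University Press, 1999.

\bibitem{Wilcox} S.~Wilcox. Cellularity of diagram algebras as twisted semigroup algebras. \emph{J. Algebra}, 309:10--31, 2007.

\bibitem{Xi} C.~Xi. Partition algebras are cellular. \emph{Compositio Math.}, 119:99--109, 1999.

\end{thebibliography}
\end{document}
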